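\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\KD}{\mathrm{KD}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\KDpos}{\mathcal{E}_{\mathrm{KD}+}}
\newcommand{\KDpure}{\mathcal{E}_{\mathrm{KD}+}^{\mathrm{pure}}}
\newcommand{\KDr}{V_{\mathrm{KDr}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\spn}{span}

\title{Kirkwood-Dirac positive operators of finite rank\\ on second countable LCA groups}
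\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spriet proved that a generalized pure state on a second countable locally compact abelian group has a positive Kirkwood-Dirac (KD) distribution exactly when it is a translated and modulated Haar measure of a closed subgroup. We extend this classification from rank one to every finite rank. A KD-positive generalized state of rank $r$ is a direct sum of KD-positive states of finite subquotients, each encoded as in a GKP or CSS code, and the orders of these subquotients are bounded in terms of $r$ alone. The bound is new even for finite groups and for qubits. We also prove two conjectures of Spriet. The KD-positive pure states always span a dense subspace of the KD-real Hilbert-Schmidt observables, and their closed convex hull contains all KD-positive states when the compact open subgroups form a chain.
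\end{abstract}

\section{Introduction}

A quasiprobability representation singles out the quantum states that it describes by true probability measures. For the Wigner function on $\R$, Hudson's theorem \cite{Hudson} identifies the pure states of this kind, while the mixed ones are much less well understood. The situation is similar for the Kirkwood-Dirac (KD) distribution \cite{Kirkwood,Dirac}. There the mixed states matter in practice. On qubits, KD-positive inputs make a natural class of circuits classically simulable, and some of these inputs are not mixtures of stabilizer states \cite{Thio}.

For the Fourier transform on a finite abelian group, De Bi\`evre, Langrenez and Radchenko \cite{DLR} proved three results that we will use:
\begin{itemize}
\item[(F1)] the KD-positive pure states are the modulated indicator functions of cosets;
\item[(F2)] every self-adjoint operator with a real KD distribution is a real linear combination of them (see also \cite{Xu} for cyclic groups);
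\item[(F3)] on $\Z/p^k\Z$, with $p$ prime, every KD-positive state is a convex combination of them.
\end{itemize}
The cases $k=1,2$ of (F3) go back to \cite{LAD,Yang}, and (F3) was recently extended to states spanned by certain families of pure states on $\Z/d\Z$ \cite{Cai}. It fails on $\Z/6\Z$ and on $(\Z/2\Z)^2$ \cite{DLR}. Spriet \cite{Spriet} extended (F1) to non-normalizable pure states on all second countable locally compact abelian (SCLCA) groups. That paper also describes the normalizable mixed states on compact connected groups and on their duals. To our knowledge, no classification valid on every group was known in any rank larger than one. We give one in every finite rank.

Let $G$ be an SCLCA group, $\mathcal S(G)$ its Schwartz-Bruhat space and $\mathcal S'(G)$ the space of tempered distributions. Following \cite{Spriet}, a \emph{generalized operator} $A:\mathcal S(G)\to\mathcal S'(G)$ is given by a kernel $k_A\in\mathcal S'(G\times G)$, and its KD distribution is
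\[
\KD_A(x,\chi)=\overline{\chi(x)}\int_G k_A(x,y)\chi(y)\,d\mu_G(y)\ \in\mathcal S'(G\times\Gh).
\]
We call $A$ \emph{KD positive} if it is symmetric and $\KD_A$ is a positive measure, and \emph{KD real} if it is symmetric and $\KD_A$ is real. Diagonalizing its Hermitian form, we can write any symmetric $A$ of rank $r$ as
\begin{equation}\label{diag}
A=\sum_{j=1}^r s_j\proj{\psi_j},\qquad s_j=\pm1,\quad \psi_1,\dots,\psi_r\in\mathcal S'(G)\text{ linearly independent}.
\end{equation}
It is a \emph{generalized state} if all $s_j$ equal $1$. A sum of finite rank operators is \emph{direct} if its rank is the sum of their ranks. We write $T_g$ for translation by $g$ and $M_\chi$ for multiplication by $\chi$.

\begin{definition}
Let $H_1\subset H_2$ be closed subgroups of $G$ such that $F=H_2/H_1$ is finite, and let $\mu_{H_1}$ be a Haar measure on $H_1$. Define
\[
J:L^2(F)\to\mathcal S'(G),\qquad Jc=\sum_{x\in F}c(x)\,T_x\mu_{H_1}.
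\]
Let $U=M_\chi T_g$, and let $B=\sum_js_j\proj{c_j}$ be a KD-positive operator on the finite group $F$. Then $\sum_js_j\proj{UJc_j}$ is called a \emph{block of order} $\#F$.
\end{definition}

Our main result is proved in sections \ref{reduction} and \ref{bound}.

\begin{thm}\label{main}
For every $r\ge1$ there is an effectively computable integer $N(r)$ with the following property. On any SCLCA group, a symmetric generalized operator $A$ of rank $r$ is KD positive if and only if it is a direct sum of blocks of order at most $N(r)$. If $A$ is a generalized state, the matrices $B$ of these blocks are positive semi-definite.
\end{thm}

For $r=1$, Theorem \ref{main} and (F1) give back \cite[Theorem 1.1]{Spriet}. For each $r$, the theorem reduces KD positivity on all SCLCA groups to finitely many linear conditions on matrices, over a finite list of finite groups.

\begin{corollary}\label{cor}
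A KD-positive generalized operator of rank $r$ is a real linear combination of at most $rN(r)^2$ KD-positive generalized pure states. On $\Q_p$, $\Z_p$ and $\Q_p/\Z_p$, every KD-positive generalized state of finite rank is a finite sum of KD-positive generalized pure states.
\end{corollary}

Two examples show what the theorem says.
\begin{itemize}
\item For $G=\R$, the finite subquotients are $\{0\}/\{0\}$, $\R/\R$ and $a\Z/da\Z$. The KD-positive generalized states of finite rank are therefore the finite sums of position eigenstates, plane waves, and KD-positive states of $\Z/d\Z$ encoded in displaced rectangular GKP codes \cite{GKP}.
\item For $G=(\Z/2\Z)^n$, the range of $UJ$ is a CSS code. A KD-positive state of rank $r$ is thus a mixture of at most $r$ KD-positive states, each lying in a CSS code with at most $\log_2N(r)$ logical qubits, however large $n$ is.
\end{itemize}

Our second result concerns normalizable operators of any rank. Let $\KDpos$ be the set of KD-positive density matrices on $L^2(G)$, $\KDpure$ the set of pure ones, and $\KDr$ the space of KD-real Hilbert-Schmidt operators. Items 1 and 2 below are the two conjectures stated in the introduction of \cite{Spriet}, and together they contain \cite[Theorem 1.3]{Spriet}. Item 3 answers a question in the last section of that paper.

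\begin{thm}\label{fragment}
Let $G$ be an SCLCA group.
\begin{enumerate}
\item $\KDr$ is the Hilbert-Schmidt closure of $\spn_\R\KDpure$.
\item If the compact open subgroups of $G$ are totally ordered by inclusion, then $\KDpos$ is the trace norm closed convex hull of $\KDpure$.
\item If $g\mapsto g+g$ is a measure preserving automorphism, the Wigner and KD distributions of every $A\in\KDr$ coincide. In particular, KD-positive states are Wigner positive.
\end{enumerate}
\end{thm}

The proof of Theorem \ref{main} draws on three older ideas. In section \ref{reduction} we take weak limits of characters, as in the proofs of the idempotent theorem in \cite{IA,Host}. In section \ref{bound} we use Forster's method for bounding sign rank \cite{Forster}, and a dimension count for translates in the manner of Amrein and Berthier \cite{AB}. Section \ref{last} proves Theorem \ref{fragment} and discusses the size of $N(r)$.

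\section{The Kirkwood-Dirac distribution of finite rank operators}

\subsection{Preliminaries}

We refer to \cite{HR,Bruhat} for background. The compactly supported elements of $\mathcal S(G)$ form a dense subspace $\mathcal D(G)$, which is spanned by its non-negative elements. A Radon measure $\sigma$ is \emph{translation bounded} if $\sup_g|\sigma|(g+C)<\infty$ for every compact $C$. In that case $\mathcal S(G)\subset L^1(|\sigma|)$.

A positive tempered measure $\sigma$ whose Fourier transform is a Radon measure is translation bounded. Indeed, choose $\phi\in\mathcal S(G)$ with $\phi\ge\one_C$ and $\hat\phi$ compactly supported. Then $\sigma(g+C)\le\langle\sigma,T_g\phi\rangle$, and computing the pairing on the Fourier side bounds it independently of $g$.

We will use three symmetries of the KD distribution.
\begin{itemize}
\item[(S1)] Conjugating $A$ by $M_\chi T_g$ translates $\KD_A$ by $(g,\chi)$ \cite{Spriet}.
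\item[(S2)] For $A$ as in \eqref{diag}, we have $\KD_A(x,\chi)=\overline{\chi(x)}\sum_js_j\psi_j(x)\overline{\hat\psi_j(\chi)}$. Hence the operator $\hat A=\sum_js_j\proj{\hat\psi_j}$ on $\Gh$ satisfies $\KD_{\hat A}(\chi,-x)=\overline{\KD_A(x,\chi)}$. It is KD positive, or KD real, exactly when $A$ is.
\item[(S3)] If $A$ is KD real and $(x,x+z)\in\supp k_A$, then $(x+lz,x+(l+1)z)\in\supp k_A$ for all $l\ge0$.
\end{itemize}
To see (S3), write $k_A(x,x-z)=\int\KD_A(x,\chi)\chi(z)\,d\mu_{\Gh}(\chi)$. Reality of $\KD_A$ and symmetry of $A$ give $k_A(x,x+z)=\overline{k_A(x,x-z)}=k_A(x-z,x)$ as distributions.

\subsection{Positivity in terms of measures}

Let $A$ be as in \eqref{diag}, and equip $\C^r$ with the non-degenerate form $[a,b]=\sum_js_ja_j\overline{b_j}$. When all $\psi_j$ and $\hat\psi_j$ are Radon measures, we put
\[
m=\sum_j|\psi_j|,\qquad n=\sum_j|\hat\psi_j|,\qquad (\psi_j)_j=u\,m,\qquad(\hat\psi_j)_j=v\,n.
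\]
Here $u$ and $v$ are Borel maps into the $\ell^1$ unit sphere of $\C^r$. By linear independence, the values of $u$ on any $m$-conull set span $\C^r$, and likewise for $v$ and $n$. The range of $A$ contains the measures
\[
f_x=[u,u(x)]\,m,\qquad h_\chi=[u,v(\chi)]\,m .
\]
KD positivity of $A$ means that
\begin{equation}\label{phase}
\overline{\chi(x)}\,[u(x),v(\chi)]\ge0\qquad m\otimes n\text{-almost everywhere}.
\end{equation}
By Fubini's theorem, \eqref{phase} is equivalent to each of the two conditions
\begin{equation}\label{rows}
\overline\chi h_\chi\ge0\ \text{ for $n$-a.e. }\chi,\qquad\qquad\widehat{T_{-x}f_x}\ge0\ \text{ for $m$-a.e. }x .
\end{equation}

\begin{lemma}\label{tb}
If $A$ is KD positive, all $\psi_j$ and $\hat\psi_j$ are translation bounded measures.
\end{lemma}

\begin{proof}
The distribution $\sum_js_j\psi_j\otimes\overline{\hat\psi_j}=\chi(x)\KD_A$ is a Radon measure. Pair it in the second variable with functions of $\mathcal D(\Gh)$ dual to the $\overline{\hat\psi_j}$. This shows that each $\psi_j$ is a Radon measure, and the same argument applies to $\hat\psi_j$. The positive measures in \eqref{rows} then have Radon Fourier transforms, so they are translation bounded. Finally, the corresponding $h_\chi$ span the range of $A$, and so do the corresponding $f_x$.
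\end{proof}

A non-zero KD-positive operator of finite rank is \emph{indecomposable} if it is not a direct sum of two such operators. By induction on the rank, every KD-positive operator of finite rank is a direct sum of indecomposable ones.

\begin{lemma}\label{split}
Let $A$ be indecomposable and let $E\subset\Gh$ be a Borel set. If $[v(\chi'),v(\chi)]=0$ for $n\otimes n$-almost all $(\chi',\chi)\in E\times E^c$, then $E$ or $E^c$ is $n$-null. The same holds for $u$, $m$ and Borel subsets of $G$.
\end{lemma}

\begin{proof}
Let $W$ and $W'$ be the smallest subspaces containing $v(\chi)$ for almost all $\chi\in E$ and for almost all $\chi\in E^c$, respectively. They are orthogonal for $[\cdot,\cdot]$ and span $\C^r$, so $\C^r=W\oplus W'$. Let $p$ be the projection onto $W$ along $W'$. The kernel $[pu(x),pu(y)]\,m\otimes m$ defines a symmetric operator $A'$ of rank $\dim W$, and $A-A'$ has rank $\dim W'$. Since $pv=\one_Ev$, their KD distributions are $\one_E(\chi)\KD_A$ and $\one_{E^c}(\chi)\KD_A$. Both are positive, so $W$ or $W'$ is zero. As $v$ never vanishes, the first claim follows. The second follows from (S2).
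\end{proof}

\subsection{Passing to a discrete subquotient}

For $H=\{0\}$, the next lemma amounts to a known criterion for a pure point measure to be positive definite \cite{LS}.

\begin{lemma}\label{transfer}
Let $H\subset G$ be a closed subgroup, and let $D$ be a countable subgroup of $G/H$, given the discrete topology. Suppose that $\psi_j=\sum_{x\in D}c_j(x)T_x\mu_H$ in \eqref{diag}, and that all $\psi_j$ and $\hat\psi_j$ are translation bounded measures. Put $c=(c_j)_j$. The following are equivalent:
\begin{enumerate}
\item $A$ is KD positive on $G$;
\item for every $x\in D$, the function $z\mapsto[c(x+z),c(x)]$ is positive definite on $D$;
\item $A^\flat=\sum_js_j\proj{c_j}$ is KD positive on $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
By translation boundedness, $c$ is bounded, and it is summable over each compact subset of $G/H$. Fix $x\in D$ and let $\alpha$ be the function in item 2. Its Fourier transform is $\overline{\KD_{A^\flat}(x,\cdot)}$, so items 2 and 3 are equivalent by Bochner's theorem.

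If $c(x)\ne0$, then on the coset $x$ we may take $u$ to be a positive multiple of $c(x)$. For $g$ in this coset, $T_{-g}f_g$ is then a positive multiple of $\sigma=\sum_z\alpha(z)T_z\mu_H$. By \eqref{rows}, it remains to show that $\hat\sigma\ge0$ if and only if $\alpha$ is positive definite.

Write $\tilde\phi(g)=\overline{\phi(-g)}$. The condition $\hat\sigma\ge0$ means that $\langle\sigma,\phi*\tilde\phi\rangle\ge0$ for all $\phi\in\mathcal D(G)$, or equivalently for all $\phi\in C_c(G)$. Integration over $H$ is a $*$-homomorphism of $C_c(G)$ onto $C_c(G/H)$, so the condition reads
\begin{equation}\label{pd}
\sum_{z\in D}\alpha(z)\,(\Phi*\tilde\Phi)(z)\ge0\qquad\text{for all }\Phi\in C_c(G/H).
\end{equation}
If $\alpha$ is positive definite, the summand is a summable positive definite function on $D$, and \eqref{pd} holds. Conversely, take a finite sum $\Phi=\sum_it_iT_{z_i}\theta$ with $z_i\in D$ and $\|\theta\|_2=1$, and let $\supp\theta$ shrink to $\{0\}$. By dominated convergence, \eqref{pd} gives $\sum_{i,l}t_i\overline{t_l}\,\alpha(z_i-z_l)\ge0$.
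\end{proof}

When $D$ is finite, the translation boundedness assumed in the lemma follows from the Poisson formula. Together with (S1), this shows that \emph{blocks are KD positive, and every KD-positive operator whose range lies in the range of some $UJ$ is a block}.

\section{Reduction to finite subquotients}\label{reduction}

In this section we prove the qualitative part of Theorem \ref{main}.

\begin{prop}\label{qual}
Every indecomposable KD-positive operator of finite rank is a block.
\end{prop}

\subsection{Weak limits of translations}

Let $A$ be indecomposable. For $x\in G$, let $\pi(x)\in L^\infty(n)$ be the function $\chi\mapsto\chi(x)$. We give the unit ball of $L^\infty(n)$ its weak-$*$ topology. It is compact and metrizable, and $\pi$ is continuous.

\begin{lemma}\label{dich}
If $\pi(x_k)\to\gamma$, then either $\gamma=0$ or $|\gamma|=1$ almost everywhere.
\end{lemma}

\begin{proof}
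Let $E$ be the Borel set of those $\chi$ for which $\chi(x_k)$ converges. Then $|\gamma|=1$ almost everywhere on $E$.

Fix $\chi$ with $\overline\chi h_\chi\ge0$. Since $\mathcal S(\Gh)\subset L^1(n)$, the translates $T_{-x_k}h_\chi$ converge weakly to the distribution with Fourier transform $\gamma\,[v,v(\chi)]\,n$. Suppose this limit is not zero. Then for some non-negative $\phi\in\mathcal D(G)$, the numbers
\[
\langle\overline\chi\,T_{-x_k}h_\chi,\phi\rangle=\chi(x_k)\,\langle T_{-x_k}(\overline\chi h_\chi),\phi\rangle\in\chi(x_k)\R_+
\]
have a non-zero limit. Their phases converge, so $\chi\in E$. It follows that
\[
\gamma(\chi')\,[v(\chi'),v(\chi)]=0\qquad\text{for almost all }(\chi',\chi)\in\Gh\times E^c.
\]
By Lemma \ref{split}, $E$ or $E^c$ is null. If $E^c$ is null, then $|\gamma|=1$. If $E$ is null, then $\gamma v$ is almost everywhere orthogonal to a spanning set, so $\gamma=0$.
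\end{proof}

\begin{lemma}\label{cosets}
There is a closed subgroup $H\subset G$ such that $m$ is carried by one coset of $H$ and $n$ is carried by countably many cosets of $H^\perp$.
\end{lemma}

\begin{proof}
The unimodular elements of $L^\infty(n)$ act as unitaries on $L^2(n)$. On them the weak-$*$ topology is the strong operator topology, so they form a topological group. By Lemma \ref{dich}, the set $G'=\overline{\pi(G)}\setminus\{0\}$ is the closure of $\pi(G)$ in this group. It is also open in a compact space. Hence $G'$ is a locally compact abelian group.

We claim that $\pi(\supp m)$ is relatively compact in $G'$. Otherwise, there are $x_k\in\supp m$ with $\pi(x_k)\to0$. Conull sets are dense in $\supp m$, so we may assume that \eqref{phase} holds at each $x_k$ for almost all $\chi$. Passing to a subsequence, we may also assume that $u(x_k)\to a\ne0$. On the non-null set where $[a,v(\chi)]\ne0$, \eqref{phase} forces $\chi(x_k)$ to converge almost everywhere to the phase of $[a,v(\chi)]$. This contradicts $\pi(x_k)\to0$.

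Thus $\pi(\supp m)$ lies in a compactly generated open subgroup of $G'$. Such a subgroup is isomorphic to $\R^i\times\Z^j\times C$ with $C$ compact \cite[Theorem 9.8]{HR}. Put $H=\pi^{-1}(C)$. If $(x,x+z)\in\supp k_A$, then by (S3) the positive powers of $\pi(z)$ stay in a compact set, so $z\in H$. Hence $[u(x),u(y)]=0$ for almost all pairs with $y-x\notin H$. By Lemma \ref{split}, the preimage of any open subset of $G/H$ is $m$-null or $m$-conull. Since $G/H$ is Hausdorff, $\supp m$ lies in one coset of $H$.

Finally, $L^2(n)$ has a countable orthonormal basis of joint eigenvectors for the compact abelian group $C$. Test the eigenvalue equation on $\pi(h)$, for $h$ in a countable dense subset of $H$. This shows that each eigenvector vanishes almost everywhere outside one coset of $H^\perp$. These cosets carry $n$.
\end{proof}

\subsection{Proof of Proposition \ref{qual}}

Apply Lemma \ref{cosets} to $\hat A$. After a modulation, we obtain a closed subgroup $H\subset G$ such that $n$ is carried by $H^\perp$ and $m$ by countably many cosets of $H$. The $\psi_j$ are then $H$-invariant, so
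\[
\psi_j=\sum_{x\in D}c_j(x)\,T_x\mu_H
\]
for a countable subgroup $D\subset G/H$. After a translation, we may assume that $c(0)\ne0$ and that $\{x:c(x)\ne0\}$ generates $D$.

By Lemma \ref{transfer}, $A^\flat$ is KD positive on the discrete group $D$. It is indecomposable, because the same lemma would lift a decomposition of $A^\flat$ to one of $A$. Apply Lemma \ref{cosets} to $A^\flat$. The subgroup it provides contains the support of $c$, so it equals $D$. Hence $\hat c$ is a pure point measure on the compact group $\widehat D$:
\[
c=\sum_{\chi\in\widehat D}b(\chi)\chi,\qquad b(\chi)\in\C^r,\qquad\sum_\chi\|b(\chi)\|<\infty .
\]

Now apply Lemma \ref{transfer} to $\widehat{A^\flat}$, with the trivial subgroup of $\widehat D$. A positive definite function is bounded by its value at the identity. For any two atoms $\chi,\chi'$ we therefore have, in the Euclidean norm,
\[
|[b(\chi'),b(\chi)]|\le[b(\chi),b(\chi)]\le\|b(\chi)\|^2 .
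\]
Let $\chi'$ run over $r$ fixed atoms whose values $b(\chi')$ form a basis. The largest of the $r$ left-hand sides is at least $\kappa\|b(\chi)\|$, where $\kappa>0$ does not depend on $\chi$. So $\|b(\chi)\|\ge\kappa$ at every atom, and there are finitely many atoms.

By (S3), $[b(\chi'),b(\chi)]\ne0$ now implies that $\chi'\overline\chi$ has finite order. By Lemma \ref{split}, all atoms lie in one coset of the torsion subgroup, hence in one coset $\chi_0\Lambda$ of a finite subgroup $\Lambda$. The subgroup $D_1=\Lambda^\perp$ has finite index in $D$, and
\[
c(x+z)=\chi_0(z)c(x)\qquad(x\in D,\ z\in D_1).
\]
In particular $\|c\|$ is a positive constant on $D_1$. Since $c$ is summable over compact subsets of $G/H$, each such subset contains finitely many points of $D_1$, hence finitely many points of $D$. Thus $D$ is closed and discrete in $G/H$, and $\chi_0$ extends to a continuous character of $G/H$.

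After one more modulation, $c$ is $D_1$-periodic. Let $H_1\subset H_2$ be the preimages in $G$ of $D_1\subset D$. Then $H_2/H_1$ is finite, and $\sum_{z\in D_1}T_z\mu_H$ is a Haar measure on $H_1$. So every $\psi_j$ lies in the range of $J$, and $A$ is a block.\qed

\section{A bound that depends only on the rank}\label{bound}

Until section \ref{endproof}, $G$ is finite. We write $|\cdot|$ for the counting measure on $G$ and for the probability Haar measure on $\Gh$, so that $|H||H^\perp|=1$. The \emph{spectrum} of a function is the support of its Fourier transform. For self-adjoint $A$,
\begin{equation}\label{finite}
(A\chi)(x)=\chi(x)\KD_A(x,\chi)=\overline{\widehat{A\delta_x}(\chi)}.
\end{equation}

For $Z\subset\Gh$, let $V_Z=\spn\{A\chi:\chi\notin Z\}$, and let $X_Z\subset G$ be the union of the supports of the elements of $V_Z$. Thus $V_\emptyset$ is the range of $A$. By \eqref{finite}, $x\notin X_Z$ exactly when $A\delta_x$ has spectrum in $Z$. We will argue by induction on the rank. For the induction to close, we assume positivity of $\KD_A$ only outside a small set $Z$ of characters.

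\subsection{Uncertainty estimates}

Let $P_X$ and $\hat P_Y$ be the orthogonal projections onto the functions with support in $X$ and with spectrum in $Y$. For a subgroup $H$, put
\[
\nu(X,Y)=\|\hat P_YP_X\|^2,\qquad d_H(X)=\max_x\frac{|X\cap(x+H)|}{|H|},
\]
and define $d_{H^\perp}(Y)$ in the same way. We need five facts.
\begin{itemize}
\item[(U1)] In each variable, $\nu$ is monotone, subadditive and translation invariant. If $\nu(X,Y)<1$, no non-zero function has support in $X$ and spectrum in $Y$.
\item[(U2)] $\nu(X,\chi H^\perp)=d_H(X)$.
\item[(U3)] $d_H(X)\,d_{H^\perp}(Z)\le\nu(X,Z)$.
\item[(U4)] If $\nu(X,Z)\le\frac12$, the functions with support in $X$ and spectrum in $Y\cup Z$ form a space of dimension at most $2|X||Y|$.
\item[(U5)] A non-zero linear combination of $k$ characters of a finite abelian group is non-zero on at least a fraction $1/k$ of that group \cite{DS}.
\end{itemize}
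Fact (U1) follows from $\nu(X,Y)=\|P_X\hat P_YP_X\|=\|\hat P_YP_X\hat P_Y\|$. Fact (U2) holds because $\hat P_{H^\perp}$ averages over cosets of $H$. For (U3), choose cosets $x+H$ and $\chi H^\perp$ attaining the two densities, and let $\phi=\chi\one_{X\cap(x+H)}$. Then $|\hat\phi|$ is constant on $\chi H^\perp$, and this coset carries a fraction $d_H(X)$ of $\|\phi\|^2$. For (U4), every unit vector $f$ of the space satisfies $\|\hat P_YP_Xf\|^2\ge\frac12$, while the squared Hilbert-Schmidt norm of $\hat P_YP_X$ is $|X||Y|$.

\subsection{Finding a subgroup}

The next lemma uses the radial isotropic position of Barthe and Forster \cite{Barthe,Forster}, on a subspace chosen as in \cite{DKT}. We include the short existence proof for complex scalars.

\begin{lemma}\label{forster}
Let $A$ be self-adjoint of rank at most $r$, with $\KD_A\ge0$ on $G\times Z^c$, and let $\emptyset\ne S\subset X_Z$. There are a set $\Theta\subset Z^c$, a map $w:G\to\C^k$ with $k\le r$ and $\|w\|\le\one_S$, and linear forms $\ell_\chi$ of norm one, such that for all $\chi\in\Theta$
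\[
\ell_\chi(w(x))\in\chi(x)\R_+\quad(x\in G),\qquad\qquad \|\hat w(\chi)\|\ge\sum_x|\ell_\chi(w(x))|^2\ge\frac{|S|}r .
\]
Moreover, some point of $S$ lies outside $X_{Z\cup\Theta}$. In particular $\dim V_{Z\cup\Theta}<\dim V_Z$.
\end{lemma}

\begin{proof}
For $x\in S$, the vectors $\xi(x)=((A\chi)(x))_{\chi\notin Z}$ are non-zero, and they span a space of dimension at most $r$. Among the non-zero subspaces $W$ that maximize $\#\{x\in S:\xi(x)\in W\}/\dim W$, choose one of least dimension $k$. Put $S'=\{x\in S:\xi(x)\in W\}$. Then $|S'|/k\ge|S|/r$. Also, a subspace of $W$ of dimension $i$, with $0<i<k$, contains $\xi(x)$ for fewer than $i|S'|/k$ points $x$.

Identify $W$ with $\C^k$. We claim that $\Psi(P)=\sum_{x\in S'}\log\langle\xi(x),P\xi(x)\rangle$ attains its minimum over the positive matrices of determinant one. Consider a sequence of such matrices that leaves every compact set, with eigenvalues $\lambda_1\ge\dots\ge\lambda_k$. Along a subsequence, their orthonormal eigenbases converge to a basis $e_1,\dots,e_k$. Let $n_i$ be the number of $x\in S'$ with $\xi(x)\notin\spn(e_{i+1},\dots,e_k)$. Then $n_0=0$, $n_k=|S'|$, and $n_i>i|S'|/k$ for $0<i<k$. Since $\sum_i\log\lambda_i=0$,
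\[
\Psi\ge\sum_{i=1}^k(n_i-n_{i-1})\log\lambda_i-O(1)=\sum_{i=1}^{k-1}\Big(n_i-\frac{i|S'|}k\Big)\log\frac{\lambda_i}{\lambda_{i+1}}-O(1)\longrightarrow+\infty .
\]
This proves the claim.

Let $P$ be a minimizer. Put $w(x)=P^{1/2}\xi(x)/\|P^{1/2}\xi(x)\|$ on $S'$, and $w=0$ elsewhere. Differentiating $\Psi$ along $P^{1/2}e^{tE}P^{1/2}$, for $E$ Hermitian and traceless, gives
\[
\sum_x\proj{w(x)}=\frac{|S'|}{k}\,I .
\]
Let $\Theta$ be the set of $\chi\notin Z$ for which the $\chi$-th coordinate does not vanish identically on $W$. Let $\ell_\chi$ be that coordinate, composed with $P^{-1/2}$ and divided by its norm. Then $\ell_\chi(w(x))\in\chi(x)\R_+$ by \eqref{finite}, so
\[
\|\hat w(\chi)\|\ge|\ell_\chi(\hat w(\chi))|=\sum_x|\ell_\chi(w(x))|\ge\sum_x|\ell_\chi(w(x))|^2=\frac{|S'|}k .
\]
By the definition of $\Theta$, no point of $S'$ lies in $X_{Z\cup\Theta}$.
\end{proof}

For $r\ge1$, we set
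\[
q=16r^3,\qquad\tau=\frac1{8r^2q},\qquad a=\frac{(\tau/5)^{2r}}{2q^2}.
\]

\begin{lemma}\label{subgroup}
Let $A\ne0$ be self-adjoint of rank at most $r$, and put $X=X_\emptyset$. Suppose that $\KD_A\ge0$ on $G\times Z^c$ and that $\nu(X,Z)\le a$. Then $X_Z=X$, and there is a subgroup $H$ with $|H|\ge a|X|$ and $d_H(X)\ge a$.
\end{lemma}

\begin{proof}
For $x\in X$, the function $A\delta_x$ is non-zero and supported in $X$. By (U1), its spectrum is not contained in $Z$. Hence $X_Z=X$.

Apply Lemma \ref{forster} to the set $X$. Some $A\delta_x\ne0$ has spectrum in $\Theta\cup Z$, so $|\Theta|\ge1/(2|X|)$ by (U4). The unit sphere of $\C^k$ is covered by at most $(5/\tau)^{2r}$ sets of diameter at most $\tau$. So there are $\Theta_0\subset\Theta$ and $\chi_0\in\Theta_0$ with
\[
|\Theta_0|\ge\frac{(\tau/5)^{2r}}{2|X|}=\frac{aq^2}{|X|},\qquad\|\ell_\chi-\ell_{\chi_0}\|\le\tau\quad(\chi\in\Theta_0).
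\]
Let $S=\{x:|\ell_{\chi_0}(w(x))|\ge1/(2r)\}$. From $|X|/r\le|S|+|X|/(4r^2)$ we get $|S|\ge|X|/(2r)$. For $x\in S$ and $\chi\in\Theta_0$, the number $\ell_\chi(w(x))$ is non-zero, has phase $\chi(x)$, and lies within $\tau$ of $\ell_{\chi_0}(w(x))$. Therefore $|\chi(x)-\chi_0(x)|\le4r\tau=1/(2rq)$. Put $\Gamma=\overline{\chi_0}\Theta_0$, a set containing $1$. Every $\eta$ in the product set $\Gamma^q$ satisfies $|\eta-1|\le1/(2r)$ on $S$.

Apply Lemma \ref{forster} again, now to $S$. We obtain $\Theta'$, $w'$ and a function $f=A\delta_x\ne0$ with spectrum in $\Theta'\cup Z$. The last estimate shows that $\|\widehat{w'}\|\ge|S|/(2r)$ on $\Theta'\Gamma^q$. By Plancherel's theorem,
\begin{equation}\label{growth}
|\Theta'\Gamma^q|\le\frac{4r^2}{|S|}\le\frac q{2|X|}.
\end{equation}

Consider the increasing spaces $W_i=\spn\{\eta f:\eta\in\Gamma^i\}$. Any $q+1$ functions $\eta_jf$ with $\eta_j\in\Gamma^q$ have support in $X$ and spectrum in $\Theta'\Gamma^q\cup\bigcup_j\eta_jZ$. Since $\nu(X,\bigcup_j\eta_jZ)\le(q+1)a\le\frac12$, they are linearly dependent by (U4) and \eqref{growth}. Thus $\dim W_q\le q$, while $\dim W_0=1$. So $W_i=W_{i+1}$ for some $i<q$.

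This space $W_i$ is stable under multiplication by the subgroup generated by $\Gamma$, which we write as $H^\perp$. It therefore contains the restriction of $f$ to each coset of $H$. Hence $\supp f$ meets at most $q$ cosets of $H$. By (U4) and \eqref{growth}, $|\supp f|\ge|X|/q$. So one coset of $H$ contains at least $|X|/q^2$ points of $X$. Since $|H|\le1/|\Gamma|\le|X|/(aq^2)$, both inequalities follow.
\end{proof}

\subsection{Induction on the rank}

\begin{prop}\label{quant}
For every $r\ge0$ there are effectively computable $\epsilon_r\in(0,\frac12]$ and $N(r)$ with the following property. Let $A$ be self-adjoint of rank at most $r$ on a finite abelian group, and put $X=X_\emptyset$. If $\KD_A\ge0$ on $G\times Z^c$ and $\nu(X,Z)\le\epsilon_r$, then $A$ is a direct sum of blocks of order at most $N(r)$.
\end{prop}

\begin{proof}
Take $\epsilon_0=\frac12$ and $N(0)=1$. Let $r\ge1$. Put $\beta(0)=a$, and for integers $K\ge1$ put
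\[
L(K)=\lceil K/a\rceil,\qquad R(K)=L(K)^{L(K)^2},\qquad\beta(K)=\frac{\epsilon_{r-1}}{2R(K)} .
\]
The function $\beta$ is non-increasing. Let $K_*$ be obtained from $0$ by $r$ iterations of the map $K\mapsto K+\lceil r^2/\beta(K)\rceil$. We set
\[
\epsilon_r=\min\{a\beta(K_*),\,2^{-K_*-1}\},\qquad N(r)=\max\{N(r-1),\,R(K_*)^2\}.
\]
We may assume $A\ne0$. Let $H$ be the subgroup given by Lemma \ref{subgroup}.

\medskip\noindent\emph{Step 1: collecting cosets of $H^\perp$.}
We build a union $Y$ of $K$ cosets of $H^\perp$, starting from $Y=\emptyset$ and $K=0$. Suppose that $d_H(X_{Z\cup Y})\ge\beta(K)$, which holds at the start. Let $S$ be the intersection of $X_{Z\cup Y}$ with a coset of $H$, chosen so that $|S|\ge\beta(K)|H|$. Apply Lemma \ref{forster} to $S$, with $Z\cup Y$ in place of $Z$.

Since $w$ is supported in one coset of $H$, the function $\|\hat w\|$ is constant on cosets of $H^\perp$. By Plancherel's theorem, $\Theta$ meets at most $r^2|H|/|S|\le r^2/\beta(K)$ of these cosets. We add them to $Y$ and repeat. Each round lowers $\dim V_{Z\cup Y}$, so there are at most $r$ rounds.

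At the end, $1\le K\le K_*$ and $\dim V_{Z\cup Y}\le r-1$. Write $X_1=X_{Z\cup Y}$, $L=L(K)$ and $R=R(K)$, so that $K\le L\le R$. The stopping rule and (U3) give
\begin{equation}\label{sparse}
d_H(X_1)<\beta(K)\le\frac1{4R},\qquad d_{H^\perp}(Z)\le\frac{\epsilon_r}a\le\frac1{4R}.
\end{equation}
By (U1) and (U2),
\begin{equation}\label{next}
\nu(X_1,Z\cup Y)\le\epsilon_r+K\beta(K)\le\epsilon_{r-1}.
\end{equation}

\medskip\noindent\emph{Step 2: splitting $A$.}
Let $E_1$ and $E_2$ be the ranges of $P_{X_1}$ and $\hat P_{Z\cup Y}$. By \eqref{next}, $E_1\cap E_2=\{0\}$, so $E_1^\perp+E_2^\perp=L^2(G)$. By the definition of $X_1$, the space $V_1:=AE_2^\perp=V_{Z\cup Y}$ lies in $E_1$. Since $A$ is self-adjoint, $V_2:=AE_1^\perp$ lies in $E_2$. Hence the range of $A$ is $V_1\oplus V_2$.

Using a basis adapted to this sum, write $A=\sum_{i,j=1}^2A_{ij}$, where $A_{ij}=A_{ji}^*$ has range in $V_i$ and vanishes on $V_j^\perp\supset E_j^\perp$. For $\phi\in E_2^\perp$ we have $A_{11}\phi+A_{21}\phi=A\phi\in V_1$, so $A_{21}\phi=0$. As $A_{21}$ also vanishes on $E_1^\perp$, it is zero. Thus $A$ is the direct sum of the self-adjoint operators $A_1=A_{11}$ and $A_2=A_{22}$. By \eqref{finite},
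\[
\KD_{A_1}=\KD_A\ \text{ on }G\times(Z\cup Y)^c,\qquad\KD_{A_2}=\KD_A\ \text{ on }X_1^c\times\Gh .
\]
By \eqref{next}, the induction hypothesis applies to $A_1$, with $Z\cup Y$ in place of $Z$. It remains to treat $A_2$, for which $\KD_{A_2}\ge0$ on $X_1^c\times Z^c$.

\medskip\noindent\emph{Step 3: $V_2$ has spectrum in $Y$ and support in at most $L$ cosets of $H$.}
Write $Y=\bigcup_{i\le K}\chi_iH^\perp$. Let $f\in V_2$ and $\chi\notin Y$. Choose $h_i\in H$ with $\chi(h_i)\ne\chi_i(h_i)$. The function
\[
f'=\prod_{i\le K}\big(T_{-h_i}-\chi_i(h_i)\big)f
\]
has spectrum in $Z$ and support in a union of $2^K$ translates of $X$. As $2^K\epsilon_r<1$, (U1) gives $f'=0$. Evaluating its Fourier transform at $\chi$ gives $\hat f(\chi)=0$.

On each coset of $H$, the function $f$ is therefore a combination of at most $K$ characters. By (U5), a coset on which some $f\in V_2$ is non-zero contains at least $|H|/K$ points of $X$. There are at most $K|X|/|H|\le L$ such cosets.

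\medskip\noindent\emph{Step 4: $A_2$ is KD real.}
By Step 3 and \eqref{finite}, for fixed $\chi$ the function $\operatorname{Im}\KD_{A_2}(\cdot,\chi)$ is a combination of at most $2L$ characters on each coset of $H$. If $\chi\notin Z$, it vanishes outside $X_1$. By (U5) and \eqref{sparse}, it then vanishes everywhere. Likewise, for fixed $x$, the function $\operatorname{Im}\KD_{A_2}(x,\cdot)$ is a combination of at most $2L$ characters on each coset of $H^\perp$. We have just seen that it vanishes outside $Z$, so it too vanishes everywhere.

\medskip\noindent\emph{Step 5: $A_2$ is a direct sum of blocks.}
Suppose $k_{A_2}(x,y)\ne0$. By (S3) and Step 3, the class of $y-x$ has order at most $L$ in $G/H$. At most $L^2$ classes arise in this way. They generate a subgroup $H_2/H$ of order at most $R$, and $A_2$ commutes with every $P_{x+H_2}$. By (S2), the same argument gives a subgroup $H_1\subset H$ of index at most $R$ such that $A_2$ commutes with every $\hat P_{\chi H_1^\perp}$.

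Equivalently, $A_2$ commutes with $M_\eta$ for $\eta\in H_2^\perp$ and with $T_h$ for $h\in H_1$. By (S1), $\KD_{A_2}$ is constant on cosets of $H_1\times H_2^\perp$. By \eqref{sparse}, every such coset meets $X_1^c\times Z^c$. Hence $\KD_{A_2}\ge0$ everywhere.

Since $H_1\subset H_2$, the projections $P_{x+H_2}$ and $\hat P_{\chi H_1^\perp}$ commute. Their product projects onto the range of $M_\chi T_xJ$, where $J$ is associated with $H_2/H_1$. So $A_2$ is the orthogonal direct sum of the operators $P_{x+H_2}A_2\hat P_{\chi H_1^\perp}$, taken over all pairs of cosets. Their KD distributions are the functions $\one_{(x+H_2)\times\chi H_1^\perp}\KD_{A_2}\ge0$. They are therefore blocks, of order at most $R^2\le N(r)$.
\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}}\label{endproof}

Sums of blocks are KD positive by Lemma \ref{transfer}. Conversely, by Proposition \ref{qual}, a KD-positive $A$ of rank $r$ is a direct sum of blocks. Apply Proposition \ref{quant}, with $Z=\emptyset$, to the matrix $B$ of each of them. This writes $B$ as a direct sum of blocks on $F$, of order at most $N(r)$. Subgroups, translations and characters of $F$ all lift to $G$. So the injective map $UJ$ carries a block on $F$ to a block on $G$ of the same order. The last assertion of the theorem follows from Sylvester's law of inertia.

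For the corollary, note that there are at most $r$ non-zero blocks. By (F2), each matrix $B$ is a real combination of KD-positive pure states on $F$, and $(\#F)^2$ of them suffice for reasons of dimension. For $\Q_p$, $\Z_p$ and $\Q_p/\Z_p$, every $F$ is a cyclic $p$-group, and we use (F3) instead.\qed

\section{The classical fragment in arbitrary rank}\label{last}

We return to a general SCLCA group and recall the following results from \cite{Spriet}.
\begin{itemize}
\item If $G$ has no compact open subgroup, then $\KDr=\{0\}$.
\item The map $A\mapsto\mathfrak X_A$, where $\mathfrak X_A(g,\chi)=\tr(AT_gM_\chi)$, extends to a unitary map from the Hilbert-Schmidt operators onto $L^2(G\times\Gh)$. The symplectic Fourier transform of $\mathfrak X_A$ is $\KD_A$. When doubling is an automorphism, that of $\chi(g/2)\mathfrak X_A(g,\chi)$ is the Wigner distribution.
\item If $A\in\KDr$, then $\mathfrak X_A$ vanishes almost everywhere outside $\Sigma=\{(g,\chi):\chi(g)=1\}$.
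\item The KD distributions of the elements of $\KDpure$ are the indicator functions of the cosets of the groups $\Lambda_H=H\times H^\perp$, for $H$ compact and open.
\end{itemize}
By the first item, we may assume that $G$ has a compact open subgroup $C$. For compact open subgroups $H$ and $H'$, averaging $\KD_A$ over translations by $H\times H'^\perp$ multiplies $\mathfrak X_A$ by $\one_{H'\times H^\perp}$.

\subsection{Proof of Theorem \ref{fragment}}

\begin{lemma}\label{cover}
There are countably many compact open subgroups $H$, and the sets $\Lambda_H$ cover $\Sigma$ up to a null set.
\end{lemma}

\begin{proof}
Every compact open set is a finite union of members of a countable base, which gives the first claim. A closed subgroup is either null or open. By Fubini's theorem, $\{g\}^\perp$ and $\ker\chi$ are therefore both open for almost every $(g,\chi)\in\Sigma$. For such a pair, $\overline{\langle g\rangle}$ is compact, because its dual $\Gh/\{g\}^\perp$ is discrete. Then $H=(C\cap\ker\chi)+\overline{\langle g\rangle}$ is compact and open, and $(g,\chi)\in\Lambda_H$.
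\end{proof}

\emph{Item 1.} The space $\KDr$ is closed and contains $\KDpure$. Let $A\in\KDr$ be orthogonal to $\KDpure$. Then $\KD_A$ has mean zero on every coset of every $\Lambda_H$, so $\mathfrak X_A$ vanishes on every $\Lambda_H$. By Lemma \ref{cover}, $A=0$.

\medskip
\emph{Item 2.} The set $\KDpos$ is closed and convex, which gives one inclusion. Let $\rho\in\KDpos$. Enumerate the compact open subgroups, and let $H$ and $H'$ be the smallest and the largest of the first $k$. Let $\rho_k\in\KDpos$ be the average of the conjugates of $\rho$ by $M_\chi T_g$, over $(g,\chi)\in H\times H'^\perp$. By Lemma \ref{cover}, $\mathfrak X_{\rho_k}=\one_{H'\times H^\perp}\mathfrak X_\rho$ tends to $\mathfrak X_\rho$ in $L^2$. States that converge to a state in the weak operator topology converge in trace norm \cite[Chapter 2]{Simon}. It therefore suffices to treat $\rho_k$.

The subgroups between $H$ and $H'$ form a finite chain $H=H_0\subset\dots\subset H_s=H'$. Any other compact open subgroup $H''$ lies below $H_0$ or above $H_s$. Then $\Lambda_{H''}\cap(H'\times H^\perp)$ is contained in $\Lambda_{H_0}$ or in $\Lambda_{H_s}$. So $\mathfrak X_{\rho_k}$ is supported in $\bigcup_i\Lambda_{H_i}$, and
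\[
Q:=\KD_{\rho_k}=Q_0+\dots+Q_s,\qquad Q_i\text{ real and }\Lambda_{H_i}\text{-periodic}.
\]

We now make the terms non-negative one at a time, as is done for cyclic groups in \cite{DLR,Cai}. If $s\ge1$, put $Q_*(g,\chi)=\min_{h\in H_1}Q_0(g+h,\chi)$. This function is periodic under both $\Lambda_{H_0}$ and $\Lambda_{H_1}$. We have $Q_0-Q_*\ge0$, and
\[
(Q_*+Q_1)+Q_2+\dots+Q_s=\min_{h\in H_1}Q(\cdot+h,\cdot)\ge0 .
\]
By induction on $s$, we may take all $Q_i\ge0$.

Then $Q$ is a countable sum of indicator functions of cosets of the $\Lambda_{H_i}$, with coefficients $t_j\ge0$. The sum converges in $L^2$ by dominated convergence. Hence $\rho_k=\sum_jt_j\Pi_j$ with $\Pi_j\in\KDpure$. All terms are positive, so $\sum_jt_j=1$ and the series converges in trace norm.

\medskip
\emph{Item 3.} If $H$ is compact and open, then $2H$ is a closed subgroup of $H$ with the same measure, so $2H=H$. Hence $\chi(g/2)=1$ on $\Lambda_H$. By Lemma \ref{cover}, $\chi(g/2)\mathfrak X_A=\mathfrak X_A$ for every $A\in\KDr$.\qed

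\subsection{The size of the blocks: discussion}

The bound $N(r)$ given by our proof is of tower type, and we do not expect it to be sharp. However, any admissible bound satisfies $N(r)\ge2^r$ for $r\ge2$, as the following example shows.

Take $G=(\Z/2\Z)^r$ and $X=\{0,e_1,\dots,e_r\}$. Let $\Pi$ be the orthogonal projection onto the functions supported in $X$ with sum zero. It has rank $r$. It is KD positive by (F1), since
\[
\Pi=\frac1{r+1}\sum_{\{x,y\}\subset X}\proj{\delta_x-\delta_y}.
\]
Suppose that $\Pi=\Pi'+\Pi''$ is a direct sum of KD-positive operators. Then $\Pi'$ and $\Pi''$ are real orthogonal projections with $\Pi'\Pi''=0$. For $x\in X$, the differences $y-x$ with $y\in X\setminus\{x\}$ form a basis of $G$, so characters take arbitrary signs on them. KD positivity thus gives $\Pi'(x,x)\ge\sum_{y\ne x}|\Pi'(x,y)|$. The rows of $\Pi'$ sum to zero, so its off-diagonal entries are non-positive. The same holds for $\Pi''$.

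All terms of $\sum_{x,y}\Pi'(x,y)\Pi''(x,y)=\tr(\Pi'\Pi'')=0$ are then non-negative, so they vanish. The diagonal terms show that $\Pi'$ and $\Pi''$ live on disjoint subsets of $X$. Since $\Pi$ has no zero entry on $X\times X$, one of them is zero. Thus $\Pi$ must be a single block. As $X$ contains $0$, generates $G$ and is invariant under no non-zero translation, this block has $H_2=G$ and $H_1=\{0\}$. Its order is $2^r$.

We do not know whether an exponential upper bound holds.

\end{document}
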